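# A Near-Linear-Time Approximation Scheme for Geometric Many-to-Many Matching with Demands and Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study geometric many-to-many matching with demands and capacities. The input is a set of $n$ colored points, in which every point $p$ has a demand $\alpha(p)$ and a capacity $\beta(p)$. One has to select pairs of differently colored points, each pair at most once, so that every $p$ lies in at least $\alpha(p)$ and at most $\beta(p)$ pairs and the total length is minimized. We give a randomized $(1+\varepsilon)$-approximation algorithm with expected running time $N\cdot(\varepsilon^{-1}\log N)^{O(d)}$, where $N=n+\sum_p\alpha(p)$ is at most a constant times the size of the input and output. It works for any number of colors in any metric of fixed doubling dimension $d$, and hence in Euclidean spaces of fixed dimension. This answers a question of Bandyapadhyay and Xue (SoCG 2024). The problem contains bipartite, non-bipartite and multicolored perfect matching, edge cover, and all geometric $f$-factor problems. With general demands and capacities, no subquadratic approximation scheme was known, even for two colors in the plane.

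## 1 Introduction

Matching problems on point sets ask for a short set of edges that meets given degree requirements. The graph has quadratically many edges but only a linear-size description. A long line of work has therefore sought $(1+\varepsilon)$-approximation algorithms that run in near-linear time.

Such algorithms have been found one problem at a time. For *perfect matching*, they are due to Arora [4] and to Varadarajan and Agarwal [26] when any two points may be matched. When the points have two colors and only differently colored points may be matched, they are due to Raghvendra and Agarwal [20] and Agarwal et al. [1]. Oh, Park and Song [19] recently extended the two-color result to doubling metrics and to penalties for unmatched points.

In *many-to-many matching*, every point needs at least one edge [12]. After results on the line [10] and in the plane [5], Bandyapadhyay and Xue [6] gave an $O_\varepsilon(n\log n)$-time scheme for any number of colors in any fixed dimension. An, Oh and Xue [2] then handled two colors with arbitrary *demands*, that is, lower bounds on the degrees. Their scheme works in doubling metrics and is near-linear in the output size.

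Much less is known when points have both demands and *capacities*, that is, upper bounds on the degrees. For two colors, Rajabi-Alni and Bagheri gave exact algorithms that take $O(n^2)$ time on the line [21] and $O(n^4\,\mathsf{poly}(\log n))$ time in the plane [22]. Algorithms for general graphs [11, 13, 16] apply, but they read all the edges. The following question was left open in [6].

> **Question:** Can many-to-many matching with demands and capacities be approximated within $1+\varepsilon$ in near-linear time in every fixed dimension?

There are three obstacles.

- Capacities force long-range transport. A point can no longer fall back on its nearest neighbors, as it does in [6].
- Each pair can be used only once. This constraint is lost when edges are replaced by paths in a spanner.
- Three or more colors create parity constraints. We are not aware of a near-linear scheme even for perfect matching of three-colored points.

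We overcome all three and answer the question positively.

### 1.1 Our results

For a set $S$ of colored points, let $E(S)$ be the set of unordered pairs of differently colored points. Let $|e|$ denote the distance between the ends of $e$.

> **Many-to-Many Matching with Demands and Capacities**
> **Input:** A set $S$ of $n$ colored points, and integers $0\le\alpha(p)\le\beta(p)\le n$ for $p\in S$.
> **Goal:** Compute $E\subseteq E(S)$ with $\alpha(p)\le\deg_E(p)\le\beta(p)$ for all $p$, minimizing $\sum_{e\in E}|e|$.

Put $N=n+\sum_p\alpha(p)$. Every solution has at least $\frac12\sum_p\alpha(p)$ edges, so any algorithm needs $\Omega(N)$ time.

**Theorem 1.** *In any metric of fixed doubling dimension $d\geq 1$, there is a randomized algorithm for many-to-many matching with demands and capacities with expected running time $N\cdot(\varepsilon^{-1}\log N)^{O(d)}$. It decides correctly whether a solution exists. If one does, it returns a solution that is $(1+\varepsilon)$-approximate with probability at least $1-1/n$.*

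Theorem 1 applies to $\mathbb R^k$ under any norm, where $d=O(k)$. It also extends to penalties for unmet demands (Theorem 17). A single algorithm thus covers all the problems above, although the dedicated algorithms may have smaller polylogarithmic factors. It also covers multicolored perfect matching, shortest cycle covers, and shortest subgraphs with any prescribed degree sequence.

The algorithm makes polylogarithmically many calls to minimum-cost flow, and the stated bound uses the recent near-linear flow algorithm of the preprint [18]. With the published algorithms [8, 9] in its place, the running time is $N^{1+o(1)}\varepsilon^{-O(d)}$.

Our algorithm has two stages. The first solves the fractional problem exactly for slightly perturbed lengths, using sparse networks obtained by hashing. The second rounds the fractional optimum with a loss of only $1+\varepsilon$, even though the integrality gap is unbounded. The optimum is integral outside some odd cycles. We perturb the weights so that the blossom algorithm, started from these cycles, stays inside the cells of a hierarchical decomposition and performs polylogarithmically many searches per cell. A data structure then runs each search in near-linear time on the implicit graph.

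Several ingredients come from earlier work.

- The decomposition follows Arora [4] and Talwar [23], and the perturbed lengths follow [19, 20].
- Starting a matching algorithm from a fractional optimum goes back at least to Anstee [3].
- Geometric implementations of the blossom algorithm appear in [24, 25], and bottom-up ones in [25, 26].
- Giving slack to edges, in particular to those crossing a partition, is in the spirit of [14, 17].
- The two-copy graph in Section 3.4 is a standard construction, also used in [19].

**Organization.** Section 2 fixes notation and states the known results we use. Section 3 proves Theorem 1, and Section 4 lists open problems.

## 2 Preliminaries

**Basic notations.** A metric has doubling dimension $d$ if every ball can be covered by $2^d$ balls of half the radius. We work on a real RAM with the floor function, and distances take constant time. Colors lie in $\{1,\dots,n\}$. Points may coincide, in which case they are given grouped by location. We assume that $\varepsilon\le 1/8$ is a power of two. The notation $\tilde O(\cdot)$ hides factors $(\varepsilon^{-1}\log N)^{O(d)}$.

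In an inclusion-minimal solution, every edge has an end whose degree equals its demand. Such a solution therefore has at most $N$ edges.

**Flows, shortest paths and spanners.** We use three results as black boxes.

**Fact 2.**

1. *An integral minimum-cost circulation in a network of size $m$, with integer data bounded by $m^{O(1)}$, can be computed in $m\log^{O(1)}m$ expected time [18], and deterministically in $m^{1+o(1)}$ time [8].*
2. *In such a network, one can find a negative cycle or else single-source distances in $m\log^{O(1)}m$ expected time [7].*
3. *For fixed $d$, a $2$-spanner with $O(n)$ edges on $n$ points can be computed in $O(n\log n)$ expected time [15].*

After scaling, our networks have integer data bounded by $(N/\varepsilon)^{O(1)}$. We pad them to size at least $N/\varepsilon$.

**The blossom algorithm.** Let $G$ be a loopless multigraph with edge weights $w$. An *$f$-factor* is an edge set in which every vertex $v$ has degree $f(v)$. We recall Gabow's primal-dual algorithm [13] (see also [11, 16]), with signs reversed because we minimize.

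Its *state* consists of a set $M$ of *matched* edges, a laminar family $\Omega$ of (mature) blossoms, a number $y(v)$ for each vertex, and a number $z(W)\ge0$ for each $W\in\Omega$. In our setting $\deg_M(v)$ is always $f(v)$ or $f(v)-1$. In the latter case $v$ is *free*.

A blossom is built from a cycle of vertices and smaller blossoms; see [13] for the full definition. It contains at most one free vertex. If it contains none, one edge leaving it is its *base edge*. We construct only one kind of blossom by hand: an odd cycle with one free vertex, where the two cycle edges at that vertex are unmatched and the edges alternate at all other vertices.

Let $I(W)$ be the set of matched edges leaving $W$, with the membership of the base edge reversed. For $e=(u,v)$, define
$$\rho(e)=w(e)-y(u)-y(v)+\sum_{W\in\Omega:\ e\text{ inside }W\text{ or }e\in I(W)}z(W).$$
The state is *valid* if $\rho\ge0$ on unmatched edges, $\rho\le0$ on matched edges, and $\rho=0$ on the cycles that form the blossoms. We call $|\rho(e)|$ the *slack* of $e$, and call $e$ *tight* if its slack is zero.

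A *node* is a maximal blossom or a vertex in no blossom. A *search* grows a forest of nodes from free nodes, which are its roots. Each node of the forest is *outer* or *inner*, and roots are outer. A non-forest edge between two nodes is *eligible* at an end in the forest in four cases:

- the end is an outer single vertex and the edge is unmatched;
- the end is an inner single vertex and the edge is matched;
- the end lies in an outer blossom;
- the end lies in an inner blossom and the edge is its base edge.

A tight edge that is eligible at one end and leads out of the forest triggers a *grow* step, which adds the new node. A tight edge that is eligible at both ends triggers a *contract* step if the ends are in the same tree; this creates an outer blossom. If the ends are in different trees, it triggers an *augment* step, which saturates two free vertices and ends the search. An inner blossom with $z=0$ triggers an *expand* step. This replaces it by its constituents, some of which may leave the forest, or in one special case relabels it as outer.

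Between steps, *time* passes. The value $y$ rises at rate 1 on outer nodes and falls at rate 1 on inner nodes. The value $z$ rises at rate 2 on outer maximal blossoms and falls at rate 2 on inner ones.

**Fact 3** ([13]).

1. *A search keeps the state valid. In a valid state without free vertices, $M$ is a minimum-weight $f$-factor. If time can pass forever without a step, there is no $f$-factor.*
2. *The values $\rho$ change only as time passes. For an edge between two nodes, each end in the forest changes the slack at rate $\pm1$. The rate is $-1$ at an end where the edge is eligible.*
3. *During a search, outer vertices stay outer, and the ends of a forest edge stay in the forest. On a graph with $n$ vertices and $m$ edges, a search has $O(n)$ steps and an event-driven implementation in $O(m+n\log n)$ time.*

As in [11], we may stop a search at any time, and we may use only some of the free nodes as roots. If a grow step would reach another free blossom, we make that blossom a root at that moment, and the step becomes an augment step.

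## 3 The approximation scheme

For a partition $\mathcal P$ of $S$, let $\mathbf{Prob}(\mathcal P)$ be the problem in which only edges inside the parts are allowed. Let $\mathsf{opt}(\mathcal P)$ be its optimum, and let $\mathsf{opt}$ be the optimum of the original problem.

Sections 3.1 and 3.2 reduce the problem to one with bounded and highly structured edge costs. Section 3.3 solves its fractional relaxation. Section 3.4 rounds the result, using a data structure given in Section 3.5.

### 3.1 First reduction

We first bound the range of relevant distances.

**Lemma 4.** *Suppose the following can be done in $\tilde O(N)$ expected time for every partition $\mathcal P$ into parts of diameter at most $\Delta=(N/\varepsilon)^{O(1)}$: decide whether $\mathbf{Prob}(\mathcal P)$ has a solution and, if so, compute one of expected length at most $(1+O(\varepsilon))\,\mathsf{opt}(\mathcal P)+O(N)$. Then Theorem 1 holds.*

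*Proof.* Let $F$ be a minimum spanning tree of a $2$-spanner of $S$. Let $\mathcal P_g$ consist of the components formed by the edges of $F$ of length at most $g$. Each part has diameter at most $ng$. Points in different parts have distance at least $g^+/2$, where $g^+$ is the smallest edge length in $F$ exceeding $g$.

Feasibility does not depend on distances. We can therefore test it for any $\mathcal P_g$ by running the assumed algorithm with all distances zero. By binary search, find the least $g$, among $0$ and the edge lengths of $F$, for which $\mathbf{Prob}(\mathcal P_g)$ is feasible. If there is none, the input is infeasible. If $g=0$, we have found a solution of length zero.

Otherwise $g/2\le\mathsf{opt}\le Nng$, and so $\mathsf{opt}(\mathcal P_{2Nng})=\mathsf{opt}$. Scale the metric so that $g=2N/\varepsilon$. The parts of $\mathcal P_{2Nng}$ then have diameter $(N/\varepsilon)^{O(1)}$, and $N\le\varepsilon\cdot\mathsf{opt}$. On this partition, the assumed algorithm exceeds $\mathsf{opt}$ by $O(\varepsilon)\,\mathsf{opt}$ in expectation. By Markov's inequality, the best of $O(\log n)$ runs is $(1+O(\varepsilon))$-approximate with probability at least $1-1/n$. It remains to divide $\varepsilon$ by a constant. ∎

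From now on, fix $\mathcal P$ and $\Delta$, where $\Delta\ge1$ is a power of two. Let $\mathcal E$ be the set of allowed edges. A *solution* means a solution of $\mathbf{Prob}(\mathcal P)$.

### 3.2 Second reduction

We next replace lengths by costs that are constant on large groups of edges. Let $\kappa$ be the largest power of two that is at most $\varepsilon/\log_2(2\Delta)$, and let $\eta=\varepsilon\kappa$.

We build a hierarchy of *cells*, in which a cell of *size* $\ell$ has diameter at most $\ell$. The cells of size $\Delta$ are the parts of $\mathcal P$. A cell $Q$ of size $\ell>\eta$ is split into children of size $\ell/2$ as follows.

1. Greedily choose a maximal set of centers in $Q$ with pairwise distances above $\ell/8$. There are $2^{O(d)}$ of them.
2. Draw $r$ uniformly from $[\ell/8,\ell/4]$.
3. Assign each point to the first center within distance $r$.

This takes $\tilde O(n)$ time in total. Two points $p,q\in Q$ are separated only if $r$ lies between their distances to some center. This has probability $O(\mathsf{dist}(p,q)/\ell)$.

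The *subcells* of a cell of size $\ell\ge1$ are its descendants of size $\eta\ell$. There are $\tilde O(1)$ of them. Fix a representative point in every cell.

For $e\in\mathcal E$, let $Q(e)$ be the smallest cell of size at least 1 that contains both ends. Let $\ell(e)$ be its size, and put $\theta(e)=\eta\ell(e)$. Take the distance between the representatives of the subcells of $Q(e)$ that contain the ends of $e$. Add $\kappa\ell(e)$, and round up to a multiple of $\theta(e)$. The result is the *cost* $c(e)$. Let $\mathsf{opt}_c$ be the minimum cost of a solution.

**Lemma 5.** *Suppose that, for every outcome of the hierarchy, one can in $\tilde O(N)$ expected time decide whether a solution exists and, if so, compute one of cost at most $(1+O(\varepsilon))\,\mathsf{opt}_c$. Then the hypothesis of Lemma 4 holds.*

The lemma follows from these properties of $c$.

**Observation 6.** *Every $e\in\mathcal E$ satisfies:*

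1. $\big|c(e)-|e|-\kappa\ell(e)\big|\le3\theta(e)$;
2. $|e|\le c(e)\le2\ell(e)$ *and* $\theta(e)\le2\varepsilon\,c(e)$;
3. $\mathbb E[c(e)]\le(1+O(\varepsilon))|e|+1$.

*Proof.* Moving to the representatives changes the length by at most $2\theta(e)$, and rounding adds less than $\theta(e)$. This gives item 1. It also gives $c(e)\ge|e|+\kappa\ell(e)/2$ and $c(e)\le\ell(e)+\kappa\ell(e)+\theta(e)$, which imply item 2.

For $\ell\ge2$ we have $\Pr[\ell(e)=\ell]=O(|e|/\ell)$. Hence $\mathbb E[\ell(e)]\le1+O(|e|\log(2\Delta))$. Since $c(e)\le|e|+2\kappa\ell(e)$, item 3 follows. ∎

Apply item 3 to a minimal solution of optimal length. It gives $\mathbb E[\mathsf{opt}_c]\le(1+O(\varepsilon))\,\mathsf{opt}(\mathcal P)+N$. Lengths are at most costs, so Lemma 5 follows.

The hierarchy is now fixed. The next observation lets us handle the edges implicitly, even when some of them must be excluded.

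**Observation 7.** *For any $T\subseteq S$, one can build in $\tilde O(|T|)$ time a family of subsets of $T$, called blocks, such that each point lies in $\tilde O(1)$ blocks and the following holds. Given $u\in S$ and $Y\subseteq T$, one can partition $\{v\in T\setminus Y:(u,v)\in\mathcal E\}$ into $\tilde O(1+|Y|)$ blocks in $\tilde O(1+|Y|)$ time. On each of these blocks, $c(u,\cdot)$ and $\theta(u,\cdot)$ are constant.*

*Proof.* For every cell $A$ that meets $T$, list $A\cap T$ in order of color. The blocks are the dyadic intervals of these lists.

Given $u$, consider each cell $Q\ni u$ of size at least 1. Take the subcells of $Q$ outside the child containing $u$, or all subcells if $Q$ has size 1. These $\tilde O(1)$ subcells partition the part containing $u$. On each of them, $c(u,\cdot)$ and $\theta(u,\cdot)$ are constant. Removing $Y$ and the color of $u$ from the list of such a subcell $A$ leaves at most $2+|Y\cap A|$ intervals. Each interval is a disjoint union of $O(\log n)$ blocks. ∎

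### 3.3 Solving the fractional problem

For $x\in[0,1]^{\mathcal E}$, write $x(v)=\sum_{e\ni v}x(e)$. Call $x$ *feasible* if $\alpha(v)\le x(v)\le\beta(v)$ for all $v$. We say that $y:S\to\mathbb R$ *certifies* a feasible $x$ for weights $w$ if two conditions hold.

- **(C1)** For $e=(u,v)$: if $x(e)<1$ then $w(e)\ge y(u)+y(v)$, and if $x(e)>0$ then $w(e)\le y(u)+y(v)$.
- **(C2)** If $y(v)>0$ then $x(v)=\alpha(v)$, and if $y(v)<0$ then $x(v)=\beta(v)$.

These are the complementary slackness conditions, so a certified $x$ minimizes $w\cdot x$. In this section we prove the following.

**Lemma 8.** *In $\tilde O(N)$ expected time, one can either determine that no feasible $x$ exists, or compute a half-integral feasible $x$ with $O(N)$ nonzero entries and a $y$ that certifies it for $c$.*

The idea is to give every vertex a few slots, each of which may take one new edge into its own random class of points. This prevents a pair from being used many times, and the resulting network is sparse. The network need not contain an optimal solution. It does, however, contain a $1/O(\log N)$ fraction of the step toward one.

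Let $H$ be the bipartite graph with a left copy $v^L$ and a right copy $v^R$ of every point. Each $(u,v)\in\mathcal E$ gives two edges $(u^L,v^R)$ and $(v^L,u^R)$ of cost $c(u,v)$. The copies inherit $\alpha$ and $\beta$. For a nonnegative vector $X$ on the edges of $H$ with degrees $X(a)\le\beta(a)$, define the convex function
$$\Phi(X)=c\cdot X+P\sum_{a\in V(H)}\max\{0,\alpha(a)-X(a)\},\qquad P=2n^2\Delta+1 .$$
We identify edge sets with their indicator vectors.

Minimizing $\Phi$ subject to $X\le1$ is a circulation problem. Direct the edges from left to right and add a vertex $o$. Join $o$ to each left vertex $a$ by an arc of capacity $\alpha(a)$ and cost $-P$, and by an arc of capacity $\beta(a)-\alpha(a)$ and cost $0$. Join each right vertex to $o$ in the same way.

Hence there is an integral minimizer $X^*$. Since $P$ exceeds the total cost of all edges, $X^*$ meets all demands if and only if a feasible $x$ exists.

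Costs are positive, so every edge of $X^*$ has an end $a$ with $X^*(a)\le\alpha(a)$; otherwise we could delete the edge. *Charge* the edge to such an end. In particular $|X^*|\le2N$. The same bound holds for the integral optima of the restricted networks below.

Give each point $v$ an independent uniform label $h(v)\in\{0,\dots,2^{\lceil\log_2 n\rceil}-1\}$. For each vertex $a$ of $H$ with $\alpha(a)\ge1$, let $s(a)$ be the least power of two that is at least $\alpha(a)$. Create *slots* $(a,j)$ for $0\le j<s(a)$. Slot $(a,j)$ *serves* the edges $(a,b)$ with $h(b)\equiv j\pmod{s(a)}$.

There are at most $4N$ slots. Each serves at most one edge charged to its vertex in expectation. By the Chernoff bound, for some $K=O(\log N)$, with probability at least $1/2$ every slot serves at most $K$ edges charged to its vertex. In that case we call $h$ *good*.

**Observation 9.** *Let $X$ be a set of at most $2N$ edges of $H$ that obeys the capacities. In $\tilde O(N)$ expected time, one can compute another such set $X''$ which, if $h$ is good, satisfies*
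$$\Phi(X'')-\Phi(X^*)\le\Big(1-\frac1{2K}\Big)\big(\Phi(X)-\Phi(X^*)\big).$$

*Proof.* Build blocks for all the sets $T_{s,j}=\{v:h(v)\equiv j \pmod s\}$, where $s$ is a power of two. These sets have total size $O(n\log n)$.

Form a network from the arcs at $o$, unit-capacity arcs for the edges of $X$, and a gadget for every slot. For a left slot $(a,j)$, use Observation 7 to partition into blocks the points $b$ for which the slot serves $(a,b)$ and $(a,b)\notin X$. Add a unit-capacity arc from $a$ to the slot. Add an arc from the slot to a vertex representing each of these blocks, with the cost that $c(a,\cdot)$ takes on the block. Each block vertex is shared among the slots and has zero-cost arcs, of unbounded capacity, to the right copies of its points. Right slots are handled symmetrically, with separate block vertices. The network has size $\tilde O(N)$.

An optimal integral circulation decomposes into a multiset $X'$ of at most $2N$ edges. An edge of $X$ occurs at most once in $X'$. Any other edge occurs at most twice, once for a slot at each end.

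If $h$ is good, the network can carry the vector $X+(X^*-X)/K$: route each edge of $X^*\setminus X$ through the slot at its charged end. By convexity,
$$\Phi(X')\le\Phi(X)-\big(\Phi(X)-\Phi(X^*)\big)/K.$$
The vector $(X+X')/2$ has entries at most 1 and obeys the capacities. Let $X''$ be an integral minimizer of $\Phi$ on the at most $4N$ edges occurring in $X$ or $X'$, each with capacity 1. It is found by a second circulation. Then $\Phi(X'')\le\Phi((X+X')/2)\le(\Phi(X)+\Phi(X'))/2$, as required. ∎

We now prove Lemma 8. Start with $X=\emptyset$. On edge sets, $\Phi$ takes values that are multiples of $\eta$, and $\Phi(\emptyset)\le2NP$. So if $h$ is good, $X$ is optimal after $O(K\log(NP/\eta))$ applications of Observation 9.

To verify optimality, consider the residual graph of $X$ in the full circulation problem. Represent its unused edges through the blocks for $T=S$. This preserves distances and gives a graph of size $\tilde O(N)$. Apply Fact 2(2). If there is a negative cycle, start again with a new $h$. Otherwise we obtain optimal potentials. If the optimal $X$ leaves a demand unmet, no feasible $x$ exists.

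Suppose all demands are met. Normalize the potential of $o$ to zero. Let $\lambda(v)$ be minus the potential of $v^L$, and let $\mu(v)$ be the potential of $v^R$. Then $(\lambda,\mu)$ certifies $X$ in $H$, and hence certifies every optimal solution in $H$.

The mirror image $X^{\top}$ of $X$ is also optimal. So $(\lambda,\mu)$ and $(\mu,\lambda)$ each certify both $X$ and $X^\top$, and so does their average. Therefore $y=(\lambda+\mu)/2$ certifies $x=(X+X^\top)/2$. This proves Lemma 8.

### 3.4 Rounding the fractional solution

The goal of this section is the following lemma.

**Lemma 10.** *Given $x$ and $y$ from Lemma 8, one can in $\tilde O(N)$ time either determine that no solution exists, or compute a solution of cost at most $(1+O(\varepsilon))\,\mathsf{opt}_c$.*

The fractional part of $x$ can be reduced to disjoint odd cycles, each of which leaves one free vertex. We give every other edge a slack of $\theta(e)$, so that a short search cannot leave its cell. On the other hand, two small cycles that are close together are joined by an edge of small slack, and cannot both survive such a search. Few cycles therefore pass from a cell to its parent.

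Call $e$ a *half-edge* if $x(e)=1/2$. By (C1), every half-edge $e=(u,v)$ satisfies $c(e)=y(u)+y(v)$. We may thus change $x(e)$ without violating (C1). Consider an odd cycle of half-edges and a vertex $v$ on it. Rounding its edges alternately, starting at $v$, changes $x(v)$ by $-1$ or $+1$, as we choose, and changes no other degree. We call this rounding the cycle *down* or *up* at $v$.

**Observation 11.** *In $O(N)$ time one can modify $x$, keeping it certified by $y$, so that all degrees $x(v)$ are integers and the half-edges form vertex-disjoint odd cycles.*

*Proof.* Decompose the half-edges into simple cycles and open trails, so that each vertex of non-integral degree ends exactly one trail. Round the trails and the even cycles alternately. Only the degrees at the ends of the trails change, by $\pm1/2$. These degrees were strictly between $\alpha$ and $\beta$, so they remain feasible, and $y=0$ there.

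Now scan the odd cycles, keeping a vertex-disjoint family. If the next cycle meets a kept cycle at $v$, round one up and the other down at $v$, and discard both. ∎

Below, a *cycle* is one of these odd cycles. Let $Q(C)$ be the smallest cell of size at least 1 containing the cycle $C$, and let $\ell(C)$ be its size. Some edge $e_C$ of $C$ has $\ell(e_C)=\ell(C)$.

Costs are positive, so no two consecutive vertices of $C$ both have negative $y$. Since $C$ is odd, it has an edge $(a_C,b_C)$ with $y\ge0$ at both ends. Thus
$$0\le y(a_C),\,y(b_C)\le c(a_C,b_C)\le2\ell(C).\tag{1}$$

**Observation 12.** *In $\tilde O(N)$ time one can eliminate some of the cycles, without changing any degree, so that each cell is $Q(C)$ for only $\tilde O(1)$ remaining cycles $C$. The new $x$ is certified by $y$ for weights $c'$. These differ from $c$ only on $O(n)$ edges joining eliminated cycles, and*
$$Z:=\sum_e|c'(e)-c(e)|\le16\varepsilon\cdot\mathsf{opt}_c.$$

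*Proof.* The *type* of $C$ consists of:

- the cell $Q(C)$, and its subcell containing $a_C$;
- the integer $\lfloor y(a_C)/(\eta\ell(C))\rfloor$;
- a bit position at which the colors of $a_C$ and $b_C$ differ, and the bit of the color of $a_C$ at that position.

By (1), there are $\tilde O(1)$ types per cell. Pair up cycles of the same type, leaving at most one of each type.

Let $C,D$ be a pair, and let $\ell=\ell(C)$. The points $a_C$ and $b_D$ have different colors, so $e=(a_C,b_D)$ is an edge. Compare it with $e'=(a_D,b_D)$. If $\ell(e)=\ell(e')$, then $|c(e)-c(e')|\le7\eta\ell$ by Observation 6(1). Otherwise the larger of $Q(e)$ and $Q(e')$ has $a_C$ and $a_D$ in different children. Its size is then at most $\eta\ell$, so both costs are at most $2\eta\ell$. In both cases, since $c(e')=y(a_D)+y(b_D)$,
$$|c(e)-y(a_C)-y(b_D)|\le|c(e)-c(e')|+|y(a_C)-y(a_D)|\le8\eta\ell .$$

Set $c'(e)=y(a_C)+y(b_D)$. If $x(e)=0$, set it to 1 and round both cycles down at the ends of $e$. If $x(e)=1$, set it to 0 and round both cycles up there. No degree changes, and (C1) holds for $c'$.

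Summing over the pairs, with $x$ as it was before these changes,
$$Z\le4\sum_C\theta(e_C)\le8\varepsilon\sum_Cc(e_C)\le16\varepsilon\,(c\cdot x)\le16\varepsilon\cdot\mathsf{opt}_c.\qquad∎$$

**The initial state.** Let $G$ consist of two copies of the graph $(S,\mathcal E)$. Join the two copies of each point $v$ by $\beta(v)-\alpha(v)$ parallel *links* of weight 0, and let $f=\beta$. Every $f$-factor of $G$ restricts to a solution in each copy. Conversely, every solution can be doubled to an $f$-factor. A cell is regarded as containing both copies of its points.

Put $\beta(v)-x(v)$ links at $v$ into $M$. In each copy, round every remaining cycle $C$ down at $a_C$, and put the edges of value 1 into $M$. The free vertices are exactly the copies of the points $a_C$. Let $\Omega$ consist of the copies of the cycles, with $z=0$, and use $y$ in both copies.

Give the edges of both copies the weights $w=c'$. The state is valid, by (C1) on these edges and by (C2) on the links.

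To *pad* an edge $e$ is to lower $w(e)$ by $\theta(e)$ if $e$ is matched, and to raise it by $\theta(e)$ otherwise. This adds $\theta(e)$ to its slack. We pad every edge except the links and the edges of the cycles.

**The algorithm.** From now on, the two copies of a cycle count as separate cycles. We process the cells of size at least 1 in order of increasing size. A cycle $C$ is *dormant* until the processing of $Q(C)$ begins, and *active* from then on.

To process a cell $Q$ of size $\ell$, run a search whose roots are the nodes containing the free vertices of active cycles in $Q$. After each augmentation, start a new search. Stop when no root is left or, if $\ell<\Delta$, when the searches in $Q$ have lasted for a total time of $\eta\ell/4$.

If a search reaches a dormant cycle, it augments. That cycle has never been in a forest before this moment, so it still has $z=0$. We remove it from $\Omega$ and pad its edges.

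The state remains valid throughout. At the end, either $M$ is a minimum-weight $f$-factor for the final weights, or a search in a cell of size $\Delta$ has shown that no $f$-factor exists.

**Observation 13.** *While a cell $Q$ is processed, the only tight edges leaving $Q$ are edges of dormant cycles. Hence the forest stays inside $Q$ until it reaches a dormant cycle.*

*Proof.* We argue by induction over the execution. Let $Q$ have size $\ell$, and let $e$ leave $Q$. Then $\ell(e)\ge2\ell$. Any cycle through $e$ is therefore dormant or has been removed. So if $e$ is not on a dormant cycle, it has been padded, and its slack was then at least $2\eta\ell$.

Since that moment, time has passed with an end of $e$ in a forest only during the processing of cells that contain this end and have size at most $\ell$. For each end this amounts to less than $\frac{\eta}{4}(\ell+\frac\ell2+\cdots)=\eta\ell/2$. By Fact 3(2), the slack of $e$ is still positive.

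Finally, every blossom other than a dormant cycle was formed or activated inside a cell of size at most $\ell$. If it meets $Q$, it lies inside $Q$. ∎

**Observation 14.** *Processing a cell takes $\tilde O(1)$ searches.*

*Proof.* We first show that only $\tilde O(1)$ roots remain after processing a cell $Q$ of size $\ell<\Delta$. Put $s=\eta\ell/16$. There are $\tilde O(1)$ cells of size at least $s$ inside $Q$. By Observation 12, only $\tilde O(1)$ active cycles in $Q$ have $\ell(C)>s$. Every other active cycle in $Q$ lies in a cell of size $s$.

Suppose two such cycles $C,D$ lie in the same cell of size $s$ and in the same copy, and both still have their free vertex. One of $a_D,b_D$ has a color different from that of $a_C$. Let $e$ join it to $a_C$. By (1) and Observation 6(2), the initial slack of $e$ was at most $4s+\theta(e)\le5s$.

A blossom with a free vertex is never inner, so it is never expanded. Thus, whenever $C$ or $D$ was in a forest, it lay in a root blossom, at which $e$ is eligible. Hence the slack of $e$ never increased. Throughout the processing of $Q$, the two cycles lay in different root blossoms, so the slack decreased by $2\cdot\eta\ell/4=8s$. This is impossible, and the bound follows.

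When the processing of a cell $Q$ begins, its roots are those left by its $2^{O(d)}$ children and the $\tilde O(1)$ cycles with $Q(C)=Q$. Every search except the last removes a root. ∎

**Running time.** Call an edge *explicit* if it is a non-link edge of the initial $M$, lies on a cycle, has $c'\ne c$, or has been used in a step of a search. Initially there are $O(N)$ explicit edges. A search in $Q$ adds $O(|Q|)$ more, so there are $\tilde O(N)$ in total. All other non-link edges are *implicit*. An implicit edge is unmatched, is not a base edge, and has weight $c+\theta$.

We store only the numbers of matched and unmatched links at each point that have never been used. Unused links with the same status are interchangeable. A search uses at most two links at a point, because the second use either ends the search or puts both copies into one outer blossom. It therefore suffices to supply each search with three unused links of each status per point, or all of them if there are fewer.

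Let $m_Q$ be the number of explicit edges inside $Q$ at the end of its processing. Lemma 15 below shows that a search in $Q$ takes $\tilde O(|Q|+m_Q)$ time. Each point and each edge lies in $O(\log(2\Delta))$ processed cells, and each dormant cycle is augmented through at most once. By Observation 14, the total time is $\tilde O(N)$.

**Cost.** Let $E_1,E_2$ be the solutions given by the final $M$. Every edge is padded at most once, so $|w(e)-c'(e)|\le\theta(e)\le2\varepsilon\,c(e)$. Comparing $M$ with a doubled solution of cost $\mathsf{opt}_c$ gives
$$(1-2\varepsilon)\big(c(E_1)+c(E_2)\big)-2Z\ \le\ w(M)\ \le\ 2(1+2\varepsilon)\,\mathsf{opt}_c+2Z .\tag{2}$$
Since $Z\le16\varepsilon\cdot\mathsf{opt}_c$, the cheaper of $E_1,E_2$ has cost at most $(1+O(\varepsilon))\,\mathsf{opt}_c$. This proves Lemma 10, given Lemma 15.

### 3.5 Implementing a search

**Lemma 15.** *A search in a cell $Q$ can be carried out in $\tilde O(|Q|+m_Q)$ time, apart from the work on a dormant cycle at which it ends.*

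We run the implementation of Fact 3(3) on the explicit edges and supplied links inside $Q$. Vertices of dormant cycles are treated as single vertices, and we stop when one of them is reached. It remains to detect when an implicit edge triggers a step. We do this separately in the two copies, and insert the edge at that moment.

An implicit edge $(u,v)$ between different nodes has slack $w(u,v)-y(u)-y(v)$. It is eligible exactly at its outer ends.

Let $t$ be the time since the search began. Once $u$ is outer, $y(u)=k(u)+t$ for a constant $k(u)$. Upon becoming outer, $u$ will *subscribe* to certain blocks $B$. Each consists of implicit neighbors of $u$, and $w(u,\cdot)$ has a constant value $w(u,B)$ on it. Put $\tau(u,B)=w(u,B)-k(u)$. Let $\tau(B)$ be the minimum of $\tau(u,B)$ over the subscribers so far, or $\infty$ if there are none. We use separate blocks for the two kinds of steps.

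**Grow steps.** Build blocks for $T=Q$. When $u$ becomes outer, it subscribes to blocks that partition its implicit neighbors in $Q$. By Observation 7, there are $\tilde O(|Q|+m_Q)$ subscriptions in total. A subscribed edge may later become a forest edge. Its ends then stay in the forest, so it plays no further role here.

Give every non-outer node a *name*. When a blossom is expanded, its largest constituent inherits the name and the others receive new names. Thus each vertex has $O(\log n)$ names during the search.

All vertices of a node $U$ change their $y$-values at the same rate, so we store these values relative to an offset of $U$. For each block $B$ meeting $U$, a heap maintains $y(U,B)=\max_{v\in U\cap B}y(v)$ relative to this offset. Maintaining the heaps under renaming takes $\tilde O(|Q|)$ time. The pairs $(U,B)$ are discarded when they become empty or $U$ becomes outer.

We need the first time at which $\tau(B)-t=y(U,B)$ for a node $U$ outside the forest. The difficulty is that $\tau(B)$ and the status of $U$ may both change many times. We cannot afford to visit all the affected pairs each time.

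Let $\bar y(U,B)$ be the value of $y(U,B)$ when the name $U$ was created. The values $y$ do not increase on non-outer vertices, so this remains an upper bound. The pair $(U,B)$ is *asleep* until the first time that $\tau(B)-t\le\bar y(U,B)$, and *awake* afterwards. A pair cannot trigger a step before it wakes.

Each block keeps its sleeping pairs in a heap ordered by $\bar y$, which gives its next waking time. Each node keeps its awake pairs in a heap ordered by $\tau(B)-y(U,B)$, relative to its offset. A global heap holds the next waking time of each block, and the next triggering time of each node outside the forest.

A change in the status of a node now costs $O(1)$ heap operations. A decrease of $\tau(B)$ requires updating the awake pairs of $B$. The following observation shows that this is cheap.

**Observation 16.** *Whenever a new subscriber decreases $\tau(B)$, only $O(\log n)$ pairs $(U,B)$ are awake.*

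*Proof.* Let $u$ be the new subscriber, at time $t$, and let $(U,B)$ be awake. Let $t_0$ be the moment at which the name $U$ was created, and let $v\in U\cap B$ attain $\bar y(U,B)$ at that moment. With $\tau(B)$ denoting the old value,
$$w(u,v)-y_t(u)=\tau(u,B)-t<\tau(B)-t\le y_{t_0}(v).$$
The vertex $u$ has only just become outer, so $y_{t_0}(u)\ge y_t(u)$. Hence $w(u,v)-y_{t_0}(u)-y_{t_0}(v)<0$.

The edge $(u,v)$ was implicit at $t_0$, and the state was valid. So $u$ and $v$ were then in the same node, which means that $u$ had the name $U$. But $u$ has only $O(\log n)$ names. ∎

Detecting grow steps therefore takes $\tilde O(|Q|+m_Q)$ time.

**Contract and augment steps.** List the outer vertices in the order in which they become outer. Whenever the length of the list is a multiple of $2^i$, build blocks for its last $2^i$ vertices. The predecessors of a new outer vertex $u$ form $O(\log n)$ such groups. Within these groups, $u$ subscribes to blocks that partition its implicit neighbors.

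Every implicit edge between outer vertices is covered by a subscription of its later end. A covered edge can only be used in a contract or augment step. For a subscriber $u$ of $B$ and a vertex $v\in B$, we have
$$w(u,v)-y(u)-y(v)=\tau(u,B)-k(v)-2t .$$
Call the edge $(u,v)$ *due* if this quantity is at most zero.

Let $v_B$ maximize $k$ on $B$. We *watch* only the following edges:

- the edge $(u,v_B)$, for every subscriber $u$ of $B$;
- for every $v\in B$, the edge from $v$ to the subscriber attaining $\tau(B)$ at the first time that $\tau(B)-k(v)\le2t$.

The times in the second item are found by scanning $B$ in decreasing order of $k$. There are $\tilde O(|Q|+m_Q)$ watched edges, and we keep them in a heap ordered by the time at which they become due. A due watched edge triggers a step if its ends are in different nodes, and is dropped otherwise.

No step is missed. Suppose that every due watched edge lies inside a node, and let $(u,v)$ be due, where $u$ subscribes to $B$ and $v\in B$. Then $v$ has a due watched edge to some subscriber $u'$ of $B$. By the choice of $v_B$, the watched edges $(u',v_B)$ and $(u,v_B)$ are due as well. So $v$, $u'$, $v_B$ and $u$ lie in one node, and $(u,v)$ triggers no step. This completes the proof of Lemma 15.

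### 3.6 Putting everything together

Lemmas 8 and 10 give the hypothesis of Lemma 5. Lemmas 5 and 4 then give Theorem 1. Circulations are computed only in Observation 9, polylogarithmically many times, on networks of size $\tilde O(N)$. Using [8] for them instead of [18] gives the bound $N^{1+o(1)}\varepsilon^{-O(d)}$.

**Generalization to penalties.** Suppose each point $v$ also has a penalty $\pi(v)\in[0,\infty]$. A solution may now leave demand at $v$ unmet, at a price of $\pi(v)$ per unit. The case of two colors with $\alpha=\beta=1$ is the problem of [19].

**Theorem 17.** *Theorem 1 also holds with penalties.*

*Proof.* We change the algorithm in three places.

In Section 3.1, add the finite penalties to the candidate values of $g$. To test $g$, drop the demands of the points with $\pi(v)\le g$ and enforce all other demands. The least feasible $g$ satisfies $g/2\le\mathsf{opt}\le2Nng$. Use the partition $\mathcal P_{4Nng}$, and replace penalties above $2Nng$ by $\infty$. After scaling, round the other penalties up to integers, which adds at most $N$ to the optimum.

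In Section 3.3, use $\pi(a)$ in place of $P$ wherever it is finite. Choose $P$ larger than the sum of all edge costs and all finite products $\alpha(a)\pi(a)$ in $H$. The fractional objective gains the convex terms $\psi_v(x(v))$, where $\psi_v(k)=\pi(v)\max\{0,\alpha(v)-k\}$ on $[0,\beta(v)]$. Condition (C2) now says that $-y(v)$ is a subgradient of $\psi_v$ at $x(v)$. The proof of Lemma 8 is unchanged. Observation 11 still holds because $\psi_v$ is linear between consecutive integers.

In Section 3.4, add $\alpha(v)$ links of weight $2\pi(v)$ at every point with finite penalty. Put the $\beta(v)-x(v)$ cheapest links into the initial $M$. The new condition (C2) says exactly that the state is valid on the links. Unused links are grouped by weight as well as by status. The links of an $f$-factor weigh at least the total penalty of its two solutions, with equality for a doubled optimum. Link weights are never perturbed, so (2) holds with penalties included in the costs. ∎

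## 4 Conclusion and future work

We gave an approximation scheme for geometric many-to-many matching with arbitrary demands, capacities, colors and penalties. Its running time is near-linear in the input size plus the total demand, in every metric of fixed doubling dimension. The rounding stage is deterministic once the hierarchy is fixed, and it reduces the general problem to a bipartite one.

Several questions remain. First, can the running time be lowered to $O_\varepsilon(N\log N)$, or the algorithm be derandomized? Second, is there a direct geometric algorithm for the fractional problem that avoids general minimum-cost flow? Third, when the total demand is much larger than $n$, can the optimal value be approximated in time near-linear in $n$ alone? Finally, our perturbation relies on the cost being a metric, and it would be interesting to handle squared distances with more than two colors.
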